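\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ppp}{\partial}
\newcommand{\pppa}{\partial_t^{\alpha}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\va}{\varphi}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\dist}{\operatorname{dist}}
\allowdisplaybreaks

\title[]{Uniqueness of the medium, the reaction and the source for semilinear
fractional diffusion equations by data after the source has stopped}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a semilinear time-fractional diffusion equation of irrational order
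$\alpha\in(0,1)$ on a compact Riemannian manifold, driven by a nonnegative source
$F(x,t)$ of finite duration. The manifold, its metric, the reaction term $N(x,u)$,
the order and the source are all unknown. One solution is observed on an arbitrary
open set, during an arbitrary time interval after the source has stopped.
Under a rank condition at one point, we prove that these data determine all the
unknowns up to a common finite covering, and exactly for Euclidean domains.
For every nonlinear medium the condition holds for an open dense set of sources,
and on an interval it holds for all sources. The proof extracts, from the divergent
large-time expansion of the solution, a space of eigenfunctions which is invariant
under the linearized reaction.
\end{abstract}

\section{Introduction}

Let $(M,g)$ be a compact connected smooth Riemannian manifold of dimension $d\ge1$
with smooth boundary, which may be empty. The basic example is the closure of a
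bounded domain in $\R^d$. We consider
$$
\left\{\begin{array}{l}
\pppa u-\Delta_gu+N(x,u)=F(x,t),\quad x\in M,\ t>0,\\
u|_{\ppp M}=0,\qquad u(\cdot,0)=0 .
\end{array}\right. \eqno{(1.1)}
$$
Here $\pppa$ is the inverse of the Riemann--Liouville integral $J^\alpha$, so that
(1.1) means $u=J^\alpha(F+\Delta_gu-N(\cdot,u))$ in $H^{-1}(M)$. We assume
$$
0<\alpha<1,\quad \alpha\notin\mathbb{Q}, \eqno{(1.2)}
$$
$$
F\in L^\infty(M\times(0,\infty)),\quad F\ge0,\quad F\not\equiv0,\quad
F=0\ \mbox{ for } t>t_0 . \eqno{(1.3)}
$$
The function $N(x,\sigma)$ is smooth on $M\times U$, where $U$ is a complex
neighborhood of $[0,\infty)$. It is holomorphic in $\sigma$ and real for real
$\sigma$, and
$$
N(x,0)=0,\qquad N(x,\sigma)\ge V_0(x)\sigma\quad\mbox{for }\sigma\ge0, \eqno{(1.4)}
$$
for some smooth $V_0$ such that the first Dirichlet eigenvalue of $-\Delta_g+V_0$
is positive. If $\ppp M\ne\emptyset$, examples are $V(x)\sigma+c(x)\sigma^2$ and
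$c(x)\sigma/(1+\sigma)$ with $V,c\ge0$. We call $(M,g,\alpha,N,F)$ a {\it system}.

In the model, $F$ is an accidental release of a contaminant, $(M,g)$ is the medium
through which it spreads, and $N$ describes its absorption. An observer arrives
after the release has ended and has access to a small region $\omega$ only. Such an
observer usually knows the medium no better than the release. Our question is:
{\it can the late record of one solution in $\omega$ determine the source and the
medium together?}

For a known linear medium the source problem is well understood. Yamamoto \cite{Y}
proved that a source $\mu(t)f(x)$ vanishes if the data decay faster than every power
of $t$, and deduced the uniqueness from data on a late time interval.
Janno and Kian \cite{JK} treated boundary data and found that both factors are
determined if $\alpha$ is irrational. See Cheng, Jin, Kian and Li \cite{CJKL} for
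sparse data. Janno \cite{J} recently determined a general source $F(x,t)$ and the
initial value for irrational $\alpha$. These proofs rest on explicit formulas for the
solution.

An unknown medium can be recovered from one measurement if the input is known and
specially designed; see Helin, Lassas, Ylinen and Zhang \cite{HLYZ}, Kian, Li, Liu
and Yamamoto \cite{KLLY}, and Lassas and Wu \cite{LW}. If the input is unknown, a
linear equation reveals only some eigenfunctions in $\omega$, without their norming
constants. Feizmohammadi, Krupchyk and Uhlmann \cite{FKU} recovered a manifold from
a full system of such eigenfunctions under geometric conditions on $\omega$.
Feizmohammadi and Krupchyk \cite{FK} recovered a potential on a known manifold from
a generic passive measurement, under control or observability conditions and a
condition on antipodal points. For an arbitrary $\omega$ such results fail already in
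one dimension, as is pointed out in \cite{FK}. See also the counterexamples of
Ylinen \cite{Yl} for disjoint sources and receivers.

We show that a nonlinear reaction removes this obstruction. That nonlinearity can help
is known from Kurylev, Lassas and Uhlmann \cite{KLU}, where the experimenter varies
the sources. In our problem there is only one solution, and its source is unknown.

We call a function of $t$ {\it rapidly decreasing} if it is $O(t^{-j})$ as
$t\to\infty$ for every $j$. For the solution $u$ of (1.1) we set
$$
V(x)=\ppp_\sigma N(x,0),\qquad q(x,t)=V(x)-\ppp_\sigma N(x,u(x,t)).
$$
A system has {\it full rank} if there is an interior point $x_0$ such that
$$
\xi q(x_0,t)\ \mbox{ is not rapidly decreasing for any }\
\xi\in T_{x_0}M\setminus\{0\}, \eqno{(1.5)}
$$
where $\xi q$ is the derivative in the direction $\xi$. The point $x_0$ may be
unknown and need not lie in $\omega$.

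\medskip\noindent{\bf Theorem 1.}
{\it Let $(M_i,g_i,\alpha_i,N_i,F_i)$, $i=1,2$, be systems with solutions $u_i$.
Let $\omega$ be a nonempty connected open subset of the interiors of both smooth
manifolds $M_1$ and $M_2$. Assume that the first system has full rank and that
$$
\|u_1(\cdot,t)-u_2(\cdot,t)\|_{L^2(\omega)}\ \mbox{ is rapidly decreasing.}
\eqno{(1.6)}
$$
Then $\alpha_1=\alpha_2$. Moreover there are a compact connected Riemannian manifold
$M$, finite Riemannian coverings $\pi_i:M\to M_i$, and an open set
$\widetilde\omega\subset M$ on which $\pi_1=\pi_2$ is a diffeomorphism onto $\omega$,
such that
$$
N_1(\pi_1x,\sigma)=N_2(\pi_2x,\sigma),\qquad F_1(\pi_1x,t)=F_2(\pi_2x,t)
\eqno{(1.7)}
$$
for $\sigma\ge0$ and almost all $(x,t)\in M\times(0,\infty)$. In particular:

{\rm(i)} If $M_1$ and $M_2$ are simply connected, then an isometry which is the
identity on $\omega$ carries the first system to the second.

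{\rm(ii)} If $M_1$ and $M_2$ are closures of domains in $\R^d$ containing $\omega$,
with the Euclidean metric, then $M_1=M_2$, $N_1=N_2$ and $F_1=F_2$.}

\medskip
Conversely, $\alpha_1=\alpha_2$ and (1.7) give $u_1=u_2$ in $\omega\times(0,\infty)$.
Thus the theorem lists all the systems which share their data with a system of full
rank. There is no condition on the geodesics, on the multiplicities of the
eigenvalues, or on the size of $\omega$, and the second system is arbitrary.

\medskip\noindent{\bf Corollary 1.}
{\it Theorem 1 remains true if {\rm(1.6)} is replaced by $u_1=u_2$ in
$\omega\times(T_1,T_2)$, where $t_0\le T_1<T_2$ and both sources vanish for $t>t_0$.}

\medskip
The rank condition is mild as soon as the equation is nonlinear somewhere.

\medskip\noindent{\bf Proposition 1.}
{\it Fix $M,g,\alpha,t_0$ and $N$, and assume $N(x,\sigma)\not\equiv V(x)\sigma$.

{\rm(i)} If $M$ is an interval, then every source satisfying {\rm(1.3)} gives full
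rank.

{\rm(ii)} In every dimension, the sources which give full rank contain a subset of
the class {\rm(1.3)} which is open and dense in the $L^\infty$ topology.

{\rm(iii)} If near $x_0$ the function $N$ is nonlinear and independent of $x$, then
{\rm(1.5)} says that $\xi u(x_0,t)$ is not rapidly decreasing for any $\xi\ne0$.
For $x_0\in\omega$ this is a condition on the data.}

\medskip
Section 2 contains the key proposition. It uses two ideas from the theory of
divergent series: the late coefficients of a solution satisfy the linearized equation
(see Borinsky \cite{Bo}), and solutions reappear at one another's singularities
(\'Ecalle \cite{E}, Costin \cite{Co}). The continuation of a Laplace variable through
infinitely many sheets is used for linear problems in \cite{J}. Section 3 proves
Theorem 1. Its first step is in the spirit of the boundary control method and its
algebraic version \cite{BK,BD}, and of the relation between Laplacian algebras and
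equidistant decompositions \cite{MR}. Section 4 proves Corollary 1 and Proposition 1.
Section 5 treats boundary data and shows by examples that the nonlinearity, the rank
condition and the irrationality of $\alpha$ cannot be omitted.

\section{Key proposition}

We first study one system. Let $E$ be the Banach algebra of complex $C^1$ functions
on $M$ which vanish on $\ppp M$. Let $A=-\Delta_g+V$ with the Dirichlet condition.
Since $V\ge V_0$, it is positive. We set
$$
K=A^{-1},\qquad n(x,\sigma)=V(x)\sigma-N(x,\sigma)=\sum_{k\ge2}c_k(x)\sigma^k,
$$
the series being taken near $\sigma=0$. Thus $q=\ppp_\sigma n(\cdot,u)$, and (1.1) is
equivalent to
$$
u=G*(F+n(u)),\qquad G(t)=\frac1{2\pi i}\int e^{pt}(p^\alpha+A)^{-1}dp, \eqno{(2.1)}
$$
with a Hankel contour. The elliptic resolvent estimates in $L^{3d}(M)$ and
interpolation give $\|(z+A)^{-1}\|_{L^{3d}\to E}\le C(1+|z|)^{-1/4}$ for
$|\arg z|\le\alpha\pi$. Hence $G(t):L^{3d}\to E$ is holomorphic for
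$|\arg t|<\pi/4$, and Watson's lemma gives there
$$
G(t)=O(|t|^{\alpha/4-1})\ \ (t\to0),\qquad
G(t)\sim\sum_{\ell\ge1}\frac{(-1)^\ell K^{\ell+1}}{\Gamma(-\alpha\ell)}
t^{-1-\alpha\ell}\ \ (t\to\infty). \eqno{(2.2)}
$$
For $t>0$ the operator $G(t)$ preserves positivity, because it is an integral of the
heat semigroup against a nonnegative density \cite{Ba}.

\medskip\noindent{\bf Lemma 1.}
{\it Problem {\rm(1.1)} has a unique nonnegative solution $u\in C([0,\infty);E)$,
and $\|u(t)\|_E\le C(1+t)^{-1-\alpha}$.}

\smallskip\noindent{\bf Proof.}
For bounded $c(x,t)$, the solution operator of $\pppa v-\Delta_gv+cv=f$ is positive.
Indeed, take a large constant $\Lambda$, use the kernel of $-\Delta_g+\Lambda$, and
iterate with the right-hand side $f+(\Lambda-c)v$. Let $\overline u$ solve (1.1) with
$N=V_0\sigma$. By (2.2), $\overline u=O((1+t)^{-1-\alpha})$. Cut off $N-V_0\sigma$ for
$\sigma<0$ and for $\sigma>1+\sup\overline u$, keeping it nonnegative and Lipschitz.
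The resulting Volterra equation has a unique global solution $u$, and the positivity
gives $0\le u\le\overline u$. So the cut-off is not active, and (2.1), (2.2) give the
bound in $E$. Uniqueness follows from the local Lipschitz continuity of $N$.
$\blacksquare$

\medskip
Let $S=\{m+\alpha\ell;\ m,\ell\in\N\}$, where $\N=\{1,2,\dots\}$. We always write
$s=m+\alpha\ell$ and $r=\mu+\alpha\nu$. By (1.2) these representations are unique.
We call $m$ the {\it level} of $s$.

\medskip\noindent{\bf Lemma 2.}
{\it As $t\to\infty$ there are asymptotic expansions in $E$,
$$
u\sim\sum_{s\in S}u_st^{-s},\qquad n(u)\sim\sum_{s\in S}n_st^{-s},\qquad
q\sim\sum_{r\in S}q_rt^{-r},
$$
where the last two are obtained by formal substitution. Set
$y(s)=(-1)^\ell\Gamma(1-s)u_s$ and $f=\int_0^\infty u\,dt$. Then
$$
y(s)=Ky(s-\alpha)+(-1)^\ell\Gamma(1-s)Kn_s\quad(\ell\ge2),\qquad
y(1+\alpha\ell)=K^\ell f. \eqno{(2.3)}
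$$
In particular $u_{1+\alpha}>0$ in the interior of $M$.}

\smallskip\noindent{\bf Proof.}
Say that an integrable function has an expansion of order $b$ if, for large $t$, it is
a finite sum of terms $ct^{-s}$, $s\in S$, plus $O(t^{-b})$. We take $b>1$ outside
$S\cup\N$. If $v$ has such an expansion, then so has $G*v$. To see this, split the
convolution at $t/2$. In $\int_0^{t/2}G(t-\tau)v(\tau)d\tau$ replace $G$ by its
expansion, with an error $O(t^{-b})$. In each resulting term
$t^{-s}\int_0^{t/2}(1-\tau/t)^{-s}v(\tau)d\tau$, apply Taylor's formula in $\tau/t$
and insert the expansion of $v$. This produces the powers $t^{-s-j}$ and
$t^{-(s+s'-1)}$, whose exponents lie in $S$, and an error $O(t^{-s-b+1})$. The other
half is treated in the same way with $G$ and $v$ interchanged.

If $u$ has an expansion of order $b$, then $n(u)$ has one of order $b+1$, because $n$
is at least quadratic. By Lemma 1 and (2.1), we obtain expansions of all orders.

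As $p\downarrow0$, the Laplace transform $\widehat u(p)$ has the expansion
$\sum_s\Gamma(1-s)u_sp^{s-1}$ plus a series in integer powers of $p$ with constant
term $f$. The same holds for $n(u)$, with its own coefficients. Comparing the
coefficients of $p^{s-1}$ in
$\widehat u=K(\widehat F+\widehat{n(u)}-p^\alpha\widehat u)$, and noting that $n_s=0$
at level one, we get (2.3). Finally $f\ge0$, $f\not\equiv0$ and $\Gamma(-\alpha)<0$,
so that $u_{1+\alpha}=-Kf/\Gamma(-\alpha)>0$. $\blacksquare$

\medskip
Now let two systems satisfy (1.6). The leading terms of $u_1$ and $u_2$ in $\omega$
give $\alpha_1=\alpha_2=:\alpha$. We regard the two systems as one system on the
disjoint union $X=M_1\sqcup M_2$. A function on $X$ is a pair $w=(w^1,w^2)$, and
$E,A,K,u_s,q_r,y,f$ now refer to $X$. We set
$$
Bw=(w^1-w^2)|_\omega .
$$
Then (1.6) gives $By(s)=0$ for all $s\in S$.

Let $\la$ be the least eigenvalue of $A$ on $X$, let $P$ be its eigenprojection, and
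let $\va=Pf$. Since $\la^\ell K^\ell f\to\va$, we have $B\va=0$. Each component of
$\va$ is either zero or positive in the interior, and at least one is positive. Hence
both are positive, and $(\va^1,0)$, $(0,\va^2)$ form a basis of the range of $P$.
Rescaling $t$, $g_i$, $N_i$ and $F_i$ by constants common to both systems, we may
assume $\la=1$. As $K$ is compact on $E$, we then have
$$
\|K^j-P\|_{E\to E}\le Ce^{-\delta j}\quad\mbox{with some }\delta>0 . \eqno{(2.4)}
$$

\medskip\noindent{\bf Proposition 2.}
{\it There is a closed subspace $W\subset L^2(X)$, spanned by eigenfunctions of $A$,
such that}
$$
\va\in W,\qquad BW=0,\qquad q_rW\subset W\quad\mbox{for all } r\in S .
$$

\noindent{\bf Proof of Proposition 2.}

\smallskip\noindent{\bf First Step: a linear recursion for the late coefficients.}

Let $Q\to\infty$ through the denominators of the convergents of $\alpha$. Writing
$\|\theta\|$ for the distance of $\theta\in\R$ from $\Z$, we have
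$\|\alpha\ell\|\ge1/(2Q)$ for $0<\ell<Q$. We claim that
$$
\|y(m+\alpha\ell)\|_E=O(Q^{C_m}),\qquad 0<\ell<Q, \eqno{(2.5)}
$$
where $C_m$ denotes constants depending only on $m$. For $m=1$ this is clear. Assume
it for the lower levels. The reflection formula gives
$\|u_{s'}\|\le\Gamma(s')\|y(s')\|$ and $|\Gamma(1-s)|\le CQ/\Gamma(s)$. Now $n_s$ is
a sum of $O(Q^m)$ products $c_ku_{s_1}\cdots u_{s_k}$ with $s_1+\dots+s_k=s$, all of
whose factors have lower level. Also $\Gamma(a)\Gamma(b)\le\Gamma(a+b)$ for
$a,b\ge1$. Hence $\Gamma(1-s)n_s=O(Q^{C_m})$, and (2.3), (2.4) give (2.5).

For an arbitrary fixed $c>0$, we call $\ell$ {\it admissible} if
$c\sqrt Q\le\ell\le Q-c\sqrt Q$. Fix $\nu_0$, and let $\ell$ be admissible and $Q$
large. The products in $n_s$ which contain a factor with $\ell_i\ge\ell-\nu_0$ add up
to $\sum_{\nu\le\nu_0}q_ru_{s-r}$. Here and below, coefficients of level $\le0$ are
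zero. In any other product, let $\ell_1\ge\ell/m$ be the largest index. Then $s_1$ and
$s-s_1$ both exceed $\alpha\nu_0$, and the log-convexity of $\Gamma$ gives
$$
\prod\Gamma(s_i)\le\Gamma(s_1)\Gamma(s-s_1)\le
\Gamma(\alpha\nu_0)\Gamma(s-\alpha\nu_0)\le Cs^{-\alpha\nu_0}\Gamma(s).
$$
Set $\gamma_r(s)=\Gamma(s-r)/\Gamma(s)$. Since
$\Gamma(1-s)/\Gamma(1-s+r)=\gamma_r(s)(\cos\pi r-\cot\pi s\,\sin\pi r)$, we obtain
$$
\begin{array}{l}
\displaystyle y(s)-Ky(s-\alpha)
-K\sum_{\nu\le\nu_0}(-1)^\nu q_r\gamma_r(s)(\cos\pi r-\cot\pi s\,\sin\pi r)\,y(s-r)\\
\qquad=O(Q^{C_m}s^{-\alpha\nu_0}).
\end{array} \eqno{(2.6)}
$$
The exponent $C_m$ does not depend on $\nu_0$.

\smallskip\noindent{\bf Second Step: removal of the small divisors.}

Our aim is to replace $\cot\pi s$ in (2.6) by $-i$, its value at $s=i\infty$, without
losing the relation $By=0$. Let $\zeta_j$, $j\in\Z$, be commuting indeterminates,
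which stand for $\cot\pi(s+\alpha j)$. Let $\tau_r$ be the shift
$(\tau_ry)(s)=y(s-r)$. By an {\it operator} we mean a formal sum of terms
$$
c\,s^{-\kappa}\zeta_{j_1}\cdots\zeta_{j_e}\tau_{\mu+\alpha\nu},\qquad
\mu,\nu\in\N_0,\quad \kappa\in\N_0+\alpha\N_0,\quad 0\le e\le\mu,
$$
where $\N_0=\N\cup\{0\}$. The coefficients $c$ are bounded linear maps between the
spaces $E$ and $\C$. For fixed $\mu$ and $\kappa$, they must decay exponentially in
the {\it size} $\nu+|j_1|+\dots+|j_e|$ of the term. We call $\mu$ the level of the
term. Operators are composed by the rules $\tau_r\tau_{r'}=\tau_{r+r'}$,
$\tau_r\zeta_j=\zeta_{j-\nu}\tau_r$ and $\tau_rs^{-\kappa}=(s-r)^{-\kappa}\tau_r$,
the last power being expanded by the binomial series. This preserves the class.
Replacing $\gamma_r(s)$ by its asymptotic series $s^{-r}(1+\cdots)$, we define
$$
\cT=\sum_{r\in S}(-1)^\nu q_r\gamma_r(s)(\cos\pi r-\zeta_0\sin\pi r)\tau_r,\qquad
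\cL_0=1-K\tau_\alpha,\qquad \cL=\cL_0-K\cT .
$$

To apply an operator $\cA$ to $y$ at $s=m+\alpha\ell$, with $\ell$ admissible, we
truncate it to the terms with $\kappa\le\kappa_0$ and size at most $\log^2Q$. Only the
terms with $\mu<m$ contribute. We write $\cA y\approx0$ if, for all $m$, $c$, $D$ and
all sufficiently large $\kappa_0$, the truncated sum is $O(Q^{-D})$ uniformly for
admissible $\ell$.

All the cotangents in a truncated sum are $O(Q)$. So by (2.5) the terms with a given
$\kappa$ contribute $O(Q^{C_m-\kappa/2})$, with $C_m$ independent of $\kappa$. The
terms whose size exceeds a fixed multiple of $\log^2Q$ contribute less than any
power of $Q$. Consequently truncation commutes with composition up to
$O(Q^{C_m-\kappa_0/2})$, and $\cA y\approx0$ implies $\cC\cA y\approx0$ for every
operator $\cC$. By (2.6) we have $\cL y\approx0$.

Let $\cA^\infty$ be obtained from $\cA$ by setting all $\zeta_j=-i$. The map
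$\cA\mapsto\cA^\infty$ respects composition.

\medskip\noindent{\bf Lemma 3.}
{\it Let scalars $x(s)$, $s\in S$, satisfy the bound {\rm(2.5)}, and let
$x(1+\alpha\ell)=1$ for all $\ell$. Let $\cR$ be a scalar operator which contains
only terms with $\nu=0$. If $\cR x\approx0$, then $\cR^\infty=0$.}

\smallskip\noindent{\bf Proof of Lemma 3.}
Write $\cR=\sum s^{-\kappa}\Psi_{\mu\kappa}\tau_\mu$. For $\Psi=\Psi_{\mu\kappa}$, let
$\Psi(\theta)$ be its value at $\zeta_j=\cot\pi(\theta+\alpha j)$, and let
$\Psi^Q(\theta)$ be the value of its truncation. Call $\theta$ good if
$\inf_j(1+j^2)\|\theta+\alpha j\|>0$. Almost every $\theta$ is good, and
$\Psi(\theta)$ converges for good $\theta$. We use three facts.

(a) {\it For good $\theta$ there are admissible $\ell=\ell(Q)$ such that
$\Psi^Q(\alpha\ell)\to\Psi(\theta)$ for all $\Psi$.} Indeed, the points $\alpha\ell$,
$0\le\ell<Q$, lie within $1/Q$ of distinct points of $Q^{-1}\Z/\Z$. So some admissible
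$\ell$ satisfies $\|\alpha\ell-\theta\|\le CQ^{-1/2}$. Between these two points the
derivative of $\Psi^Q$ is bounded by a power of $\log Q$.

(b) {\it If $\Psi=0$ almost everywhere, then $\Psi^Q(\alpha\ell)=O(Q^{-D})$ for every
$D$, uniformly for admissible $\ell$.} Indeed, by a comparison of measures, there is
$\theta$ within $Q^{-D}$ of $\alpha\ell$ such that $\Psi(\theta)=0$ and
$\|\theta+\alpha j\|\ge Q^{-D}/(20(1+j^2))$ for all $j$. By the exponential decay,
$\Psi^Q(\theta)$ is smaller than any power of $Q$. For $D\ge2$ we also have
$\Psi^Q(\alpha\ell)-\Psi^Q(\theta)=O(Q^{\mu+1-D})$.

(c) {\it If $\Psi=0$ almost everywhere, then $\Psi^\infty=0$.} We may assume
$\mu\ge1$. As a function of $z=e^{2\pi i\theta}$, each cotangent extends to the unit
disc, has the value $-i$ at $z=0$, and belongs to the Hardy space $H^{1/2}$. By
H\"older's inequality and the decay of the coefficients, $\Psi$ converges in
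$H^{1/(2\mu)}$. A function of this class with zero boundary values vanishes
identically \cite{D}, in particular at $z=0$.

Suppose that $(\mu,\kappa)$ is the lexicographically first pair for which
$\Psi_{\mu\kappa}$ is not zero almost everywhere. Evaluate $\cR x$ at level $\mu+1$,
along the sequence in (a), and multiply by $s^\kappa$. The earlier terms tend to zero
by (b). The later terms either vanish or tend to zero by (a). Hence
$\Psi_{\mu\kappa}(\theta)=0$ for all good $\theta$, a contradiction. Now (c) applies to
every $\Psi_{\mu\kappa}$. $\blacksquare$

\medskip
Fix a point $x_1\in\omega$ and set $bw=(Bw)(x_1)/\va^1(x_1)$. Let $b_0=b_0P$ be the
functional with $b_0(\va^1,0)=1$ and $b_0(0,\va^2)=0$. Then $b$ and $b_0$ are
independent on the range of $P$, and $b_0y(1+\alpha\ell)=1$. We claim that every
operator $\cA$ from $E$ to $\C$ can be written as
$$
\cA=\cC\cL+\cH b+\cR b_0, \eqno{(2.7)}
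$$
where $\cH$ and $\cR$ are scalar and contain only terms with $\nu=0$. In fact, by
(2.4),
$$
1-P=\Bigl(\sum_{j\ge0}K^j(1-P)\tau_\alpha^j\Bigr)\cL_0,\qquad
P\tau_\alpha^\nu=P-(1+\tau_\alpha+\dots+\tau_\alpha^{\nu-1})P\cL_0 .
$$
Also every functional is a combination of $b$, $b_0$ and a functional which vanishes
on the range of $P$. This gives (2.7) with $\cL_0$ in place of $\cL$, without changing
the levels. The remainder $\cC K\cT$ starts at a higher level than $\cA$, so iteration
proves (2.7). For $\cA=\tau_\alpha b$, the part of $\cH$ of level zero is $1$.

Suppose $\cA y\approx0$. Since $\cL y\approx0$ and $by=0$, we get
$\cR(b_0y)\approx0$. By Lemma 3,
$$
\cA^\infty=\cC^\infty\cL^\infty+\cH^\infty b . \eqno{(2.8)}
$$

The operators $\cA^\infty$ act on sequences $\eta=(\eta_m)_{m\ge1}$ of formal series
in the powers $s^{-\kappa}$, by $(\tau_r\eta)_m(s)=\eta_{m-\mu}(s-r)$. Let $\eta$
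satisfy
$$
\cL^\infty\eta=0,\qquad\eta_1=\va,\qquad
\eta_m\mbox{ has no constant term for }m\ge2 . \eqno{(2.9)}
$$
Apply (2.8) to $\cA=\tau_\alpha b$. If $m$ is the lowest level with $b\eta_m\ne0$, then
$m\ge2$ and $b\eta_m(s-\alpha)=b\eta_m(s)$. This is impossible for a nonzero series
without constant term. Hence $b\eta=0$. Since $x_1\in\omega$ is arbitrary, we have
proved:
$$
\mbox{(2.9) implies } B\eta=0 . \eqno{(2.10)}
$$

\smallskip\noindent{\bf Third Step: passage to analytic functions.}

The function $R(p)=(A-p^\alpha)^{-1}$, with values in the bounded operators on $E$, is
meromorphic on the Riemann surface of $\log p$. Its poles $a$ are simple, and
$a^\alpha$ is an eigenvalue of $A$. Let $P_a$ be the corresponding eigenprojection.
We set
$$
I_a^rY(p)=\frac1{\Gamma(r)}\int_a^p(p-p')^{r-1}Y(p')\,dp',
$$
and define operator-valued functions near $a$, for $r\in S$, recursively by
$$
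Z_r^a=q_r\frac{(p-a)^{r-1}}{\Gamma(r)}+\sum_{r'+r''=r}q_{r'}I_a^{r'}Y_{r''}^a,\qquad
Y_r^a=R\,Z_r^a . \eqno{(2.11)}
$$
The sum is finite, with $r',r''\in S$. By induction, $Y_r^a$ is
$(p-a)^{\alpha\nu-1}$ times a holomorphic function near $a$.

Take $a=1$. Let $\cM$ be the termwise map which sends
$(p-1)^{\kappa-1}/\Gamma(\kappa)$ to the asymptotic series of $\gamma_\kappa(s)$. It is
injective, and $\cM Y$ is the asymptotic series of $\int_1^{1+\delta}p^{-s}Y(p)dp$.
We have
$$
\cM(p^\alpha Y)(s)=(\cM Y)(s-\alpha),\qquad
\cM(I_1^rY)(s)=\gamma_r(s)(\cM Y)(s-r).
$$
Moreover $\cT^\infty=\sum\chi(r)q_r\gamma_r(s)\tau_r$, where
$\chi(r)=(-1)^\nu e^{i\pi r}$ satisfies $\chi(r+r')=\chi(r)\chi(r')$. Therefore (2.11)
shows that
$$
\eta_1=\va,\qquad\eta_{1+\mu}=\sum_{\nu\ge1}\chi(r)\,\cM(Y_r^1\va)
$$
satisfies (2.9). The series $\cM(Y_r^1\va)$ contains only exponents
$\kappa\in\alpha\nu+\N_0$, and these sets are disjoint for different $\nu$. Thus (2.10)
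yields
$$
BY_r^1\va=0\qquad\mbox{for all } r\in S . \eqno{(2.12)}
$$

\smallskip\noindent{\bf Fourth Step: continuation from pole to pole.}

A formal power series $c(\ep)=\sum_{j\ge0}c_j\ep^j$ with coefficients in the range of
$P_a$ is called {\it invisible at $a$} if
$$
Bc(\ep)=0,\qquad\sum_{\mu\ge1}\ep^\mu BY^a_{\mu+\alpha\nu}\,c(\ep)=0\quad
\mbox{for every }\nu\ge1 . \eqno{(2.13)}
$$
Each power of $\ep$ in (2.13) gives an identity between finitely many analytic
functions. By (2.12), the constant series $\va$ is invisible at $1$.

Let $a$ and $a'$ be poles with different projections to $\C$. Join them by a smooth
arc on the Riemann surface which meets no other pole, is straight near its ends, and
has a simple projection. If $|a|\ne|a'|$, we perturb a logarithmic spiral. The other
case reduces to this one by a diffeomorphism of $\C\setminus\{0\}$ which moves $a'$
slightly. Since the projection is simple, $\log(p-p')$ has a continuous determination
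for $p'$ preceding $p$ on the arc. So the functions (2.11) and the identities (2.13)
continue analytically along the arc.

\medskip\noindent{\bf Lemma 4.}
{\it The limits $Z_r^a(a')$ along the arc exist. If $c$ is invisible at $a$, then for
every $\nu\ge1$ the series
$$
c'_\nu(\ep)=\sum_{\mu\ge1}\ep^\mu P_{a'}Z^a_{\mu+\alpha\nu}(a')\,c(\ep)
$$
is invisible at $a'$.}

\smallskip\noindent{\bf Proof of Lemma 4.}
On the last straight piece, give $a'-p$ the same argument as $p-p'$. For $\kappa=0$
and for $\kappa\in\N_0+\alpha\N$, set $e_\kappa=\Gamma(1-\kappa)(a'-p)^{\kappa-1}$. We
calculate modulo functions holomorphic at $a'$. The part of an integral which comes
from the earlier portion of the arc is holomorphic at $a'$, and $I_a^r$ preserves
holomorphy at $a'$. As $\kappa+r\notin\Z$, the incomplete beta integral gives
$I_a^re_\kappa\equiv e_{\kappa+r}$, and this applies termwise to convergent series.
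For $\kappa\ne0$ we also have $(p-a')e_\kappa=\kappa e_{\kappa+1}$.

For $\kappa\neq0$, the functions $(p-a')^{\kappa-1}/\Gamma(\kappa)$ obey the same two
rules with $I_{a'}^r$. Let $\widetilde Y_r$ and $\widetilde Z_r$ be obtained from the
series of $Y_r^{a'}$ and $Z_r^{a'}$ by replacing these functions by $e_\kappa$. Note
that $R\equiv\beta P_{a'}e_0$ with $\beta=1/(\alpha a'^{\,\alpha-1})$. By induction on
$r$, (2.11) now gives
$$
Z_r^a\equiv\sum_{r'+r''=r}\widetilde Z_{r'}C_{r''},\qquad
Y_r^a\equiv C_re_0+\sum_{r'+r''=r}\widetilde Y_{r'}C_{r''},\qquad
C_r=\beta P_{a'}Z_r^a(a').
$$
Here $\widetilde Z_{r'}$ contains only $e_\kappa$ with $\kappa>1$. It vanishes at $a'$,
so $Z_r^a(a')$ exists and equals the value of the holomorphic part of $Z_r^a$.
Substituting in (2.13), we obtain
$$
Bc'_\nu(\ep)\,e_0+\sum_{\nu'+\nu''=\nu}\ \sum_{\mu\ge1}
\ep^\mu B\widetilde Y_{\mu+\alpha\nu'}\,c'_{\nu''}(\ep)\equiv0 .
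$$
The exponents of $a'-p$ in the term with index $\nu'$ lie in $\alpha\nu'+\Z$. Hence the
first term and all these terms vanish separately, for every $\nu$. This is (2.13) at
$a'$. $\blacksquare$

\medskip
Let $W$ be the closed span in $L^2(X)$ of the coefficients of all the invisible series
at all the poles. It is spanned by eigenfunctions, so it is invariant under $R(p)$ and
the eigenprojections. Moreover $\va\in W$ and $BW=0$.

Suppose that $\nu$ is the least index such that $q_{\mu+\alpha\nu}W\not\subset W$ for
some $\mu$. Let $c$ be invisible at $a$. For $r=\mu+\alpha\nu$, the sum in (2.11)
involves only $q_{r'}$ with $\nu'<\nu$, and so it maps $c_j$ into $W$. By Lemma 4 the
coefficient of $\ep^J$ in $c'_\nu$ lies in $W$. Dividing by $(a'-a)^{\alpha\nu-1}$, we
find
$$
\sum_{\mu=1}^J\frac{(a'-a)^\mu}{\Gamma(\mu+\alpha\nu)}\,
P_{a'}q_{\mu+\alpha\nu}c_{J-\mu}\in W .
$$
Fix an eigenvalue $\la'$ and let $a'$ run through the poles
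$\la'^{1/\alpha}e^{2\pi ij/\alpha}$, $j\in\Z$. Their projections are distinct by (1.2),
while $P_{a'}$ stays the same. So each coefficient of the above polynomial in $a'-a$
lies in $W$. Summing over $\la'$, we get $q_{\mu+\alpha\nu}c_j\in W$ for all $\mu$ and
$j$. This contradicts the choice of $\nu$, and Proposition 2 is proved. $\blacksquare$

\section{Proof of Theorem 1}

\noindent{\bf First Step: the multipliers of $W$.}

Let $\Pi$ be the orthogonal projection onto $W$. It commutes with the functions of
$A$. Let $\fA$ be the algebra of real continuous functions $a$ on $X$ with
$aW\subset W$, or equivalently $a\Pi=\Pi a$. It is uniformly closed and contains $1$
and all $q_r$. For $\Theta\in\fA^d$ and continuous $\chi:\R^d\to\C$ we have
$\chi(\Theta)W\subset W$. Let $[z]$ be the set of the points of $X$ at which all
$a\in\fA$ take the same value as at $z$. Points of different components of $X$ are at
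infinite distance. We claim that
$$
\delta_z:=\min\{1,\dist(\cdot,[z])\}\in\fA . \eqno{(3.1)}
$$

We use Tataru's theorem \cite{T,KKL} in the following form. If $O\subset X$ is open,
$v\in L^2(X)$, and $\cos(t\sqrt A)v=0$ in $O$ for $|t|<\rho$, then $v=0$ in
$O_\rho=\{\dist(\cdot,O)<\rho\}$. By duality and the finite speed of propagation,
$L^2(O_\rho)$ is the closed span of the spaces $\cos(t\sqrt A)L^2(O)$, $|t|<\rho$.

As $\fA$ is separable, some $a\ge0$ in $\fA$ has the zero set $[z]$. Let
$O=\{a<\ep\}$. Then $\Pi$ commutes with the indicator of $O$. So it preserves $L^2(O)$
and $L^2(O_\rho)$, and it commutes with the indicator of $O_\rho$. Integrating in
$\rho$, we get $\min\{1,\dist(\cdot,O)\}\in\fA$. Letting $\ep\to0$ proves (3.1).

\smallskip\noindent{\bf Second Step: regular points.}

An interior point $z\in X$ is called {\it regular} if some Lipschitz map
$\Theta\in\fA^d$ is a smooth chart near $z$. For any Lipschitz $\Theta\in\fA^d$, the
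area formula shows that almost every value has finitely many preimages in $X$. In
particular, near a regular point almost every point has a finite class.

\medskip\noindent{\bf Lemma 5.}
{\it The regular points with finite class are dense in $X$.}

\smallskip\noindent{\bf Proof of Lemma 5.}
We consider balls of radius less than $1/10$ such that the concentric ball of ten
times the radius is interior and strongly convex. Such a ball $\mathbb B$ is called
{\it thick} if $\Theta(\mathbb B)$ has positive measure for some Lipschitz
$\Theta\in\fA^d$.

Both $M_1$ and $M_2$ contain a thick ball. Indeed, by (1.5) and Lemma 2 the covectors
$dq_r(x_0)$ span $T^*_{x_0}M_1$. So there is $\Theta=(q_{r_1},\dots,q_{r_d})$ such that
$\Theta(M_1)$ has positive measure. Moreover $\Theta(M_1)\subset\Theta(M_2)$.
Otherwise we choose $\chi\ge0$ which vanishes on $\Theta(M_2)$ but not on
$\Theta(M_1)$. Then $P\chi(\Theta)\va\in W$ is a positive multiple of $(\va^1,0)$,
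contrary to $BW=0$.

Next, the regular points are dense in any thick ball $\mathbb B$. Suppose that
$0\le e<d$ Lipschitz functions in $\fA$ are smooth with independent gradients in an
open set $O\subset\mathbb B$. Fix $z\in O$, and let $T\subsetneq T_zX$ be the span of
the gradients. For each $x\in\mathbb B$ with finite class, choose $x'\in[x]$ nearest
to $z$. These points lie in the ball of three times the radius. Since
$\Theta(x')=\Theta(x)$, their images under $\Theta$ do not form a null set. Hence one
of them, say $x'$, is not in $\exp_zT$. Move $z$ slightly along the geodesic towards
$x'$. Then $x'$ becomes the unique nearest point of the finite set $[x]$. Near the new
point, $\delta_x=\dist(\cdot,x')$ is smooth, and its gradient is independent of the
previous $e$ gradients. By (3.1) and induction on $e$, every open subset of
$\mathbb B$ contains a regular point.

A ball which contains a regular point is thick. Since the interiors of $M_1$ and $M_2$
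are connected, chains of balls complete the proof. $\blacksquare$

\smallskip\noindent{\bf Third Step: matching maps.}

A diffeomorphism $\Phi$ between open subsets of the interiors of $M_1$ and $M_2$ is
called {\it matching} if $w^1=w^2\circ\Phi$ for all $w\in W$. The identity of $\omega$
is matching. Applying the definition to $\va$ and $a\va$, we see that a matching map
satisfies
$$
\va^1=\va^2\circ\Phi,\qquad a^1=a^2\circ\Phi\quad\mbox{for all }a\in\fA .
\eqno{(3.2)}
$$

\noindent{\bf Lemma 6.}
{\it Let $\Phi$ be a diffeomorphism as above with connected domain, and let
$\vartheta>0$ be smooth. If $w^1=\vartheta\,(w^2\circ\Phi)$ for all $w\in W$, then
$\Phi$ is an isometry, $\vartheta$ is constant, and $V_1=V_2\circ\Phi$.}

\smallskip\noindent{\bf Proof of Lemma 6.}
The differential operator $A_1-\vartheta(\Phi^*A_2)\vartheta^{-1}$ annihilates $w^1$
for every eigenfunction $w\in W$. So it does for every $w\in W$, in the sense of
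distributions. Near a regular point every smooth function has the form
$\chi(\Theta)\va^1$. Hence the operator is zero there, and by Lemma 5 it is zero
everywhere. Its terms of order two, one and zero give the three assertions.
$\blacksquare$

\medskip\noindent{\bf Lemma 7.}
{\it Let $\Phi$ be matching near $x$, and let $x'=\Phi(x)$. Let $\rho$ be less than the
injectivity radii at $x$ and $x'$ and the distances from these points to the
boundaries. Then $\Phi'=\exp_{x'}\circ\,d\Phi_x\circ\exp_x^{-1}$ is a matching
extension of $\Phi$ to the ball $B(x,\rho)$.}

\smallskip\noindent{\bf Proof of Lemma 7.}
By Lemma 6, $\Phi$ is an isometry, so $\Phi'=\Phi$ near $x$. Let $z=\exp_xv$,
$0<|v|<\rho$, be regular with finite class, and let $z'=\Phi'(z)$.

We use the propagation of Gaussian wave packets along interior geodesics
\cite{CR,KKL}. Let $f_h$, $h\to0$, be a normalized Gaussian packet of width $\sqrt h$
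and frequency $v/h$, supported near $x$. Then
$$
v_h:=e^{-ihA_1/2}f_h=h^{-d/4}e^{i\psi/h}\beta+o(1)\quad\mbox{in }L^2(M_1).
$$
Here $\beta$ is smooth and supported near $z$, $\beta(z)\ne0$, and $\psi$ is smooth
with $\mathrm{Im}\,\psi$ comparable to $\dist(\cdot,z)^2$. Likewise, the $L^2$ mass of
$v_h':=e^{-ihA_2/2}(f_h\circ\Phi^{-1})$ concentrates at $z'$. The pair
$(f_h,-f_h\circ\Phi^{-1})$ is orthogonal to $W$, and hence so is $(v_h,-v_h')$.

Let $\Theta\in\fA^d$ be a chart near $z$. Choose a real continuous $\psi_0$ with
$\psi_0(\Theta)=\mathrm{Re}\,\psi$ near $z$, and a continuous compactly supported
$\chi\ge0$ with $\chi(0)=1$. Set
$$
a_h=h^{-d/4}\chi(\delta_z/\sqrt h)\,e^{i\psi_0(\Theta)/h}.
$$
By (3.1), $a_hW\subset W$. As $[z]$ is finite, $a_h$ is bounded in $L^2(X)$. We have
$(v_h,a_h)_{L^2(M_1)}\to k\ne0$, and along a subsequence
$(v_h',a_h)_{L^2(M_2)}$ tends to some $k'$. For continuous $w\in W$, the orthogonality
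to $a_hw$ gives $k\,\overline{w^1(z)}=k'\,\overline{w^2(z')}$. Comparing with
$w=\va$, we obtain
$$
w^1(z)=\frac{\va^1(z)}{\va^2(\Phi'z)}\,w^2(\Phi'z).
$$
By Lemma 5 this holds throughout $B(x,\rho)$. Since the continuous elements are dense
in $W$, it holds for all $w\in W$. By Lemma 6 the quotient is constant, and it equals
$1$ near $x$. $\blacksquare$

\smallskip\noindent{\bf Fourth Step: the common covering.}

In the space of germs of matching maps, let $M^\circ$ be the connected component which
contains the set $\widetilde\omega$ of the germs of the identity of $\omega$. Let
$\pi_1$ and $\pi_2$ assign to a germ its source and its target. By Lemma 6,
$\pi_1^*g_1=\pi_2^*g_2$.

By (3.2), $\va^1\circ\pi_1=\va^2\circ\pi_2$, and $\va$ vanishes exactly on $\ppp X$. So
if one of $\pi_1$, $\pi_2$ stays in a compact subset of the interior, then so does the
other, and the radius in Lemma 7 can be chosen uniformly. The lemma applies to the
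inverse maps as well. Since an isometry is determined by its germ, $\pi_1$ and $\pi_2$
are Riemannian coverings of the interiors.

They are finite. Indeed, let $x$ be regular with finite class. By (3.2) a matching
germ at $x$ has its target in $[x]$. Two such germs with the same target differ by a
germ which preserves a chart at $x$, and so they coincide. The metric completion $M$ of
$M^\circ$ is therefore a compact manifold. The maps $\pi_i$ extend to coverings
$M\to M_i$, which are smooth in boundary normal coordinates.

We pull both systems back to $M$ and keep the same notation. By Lemma 6 and (3.2), they
have the same operator $A$, and
$$
q_r^1=q_r^2\qquad\mbox{for all }r\in S . \eqno{(3.3)}
$$

\noindent{\bf Fifth Step: the reaction terms.}

The chain rule for formal series gives $s\,n_s=\sum_r(s-r)q_ru_{s-r}$. Suppose that
$m$ is the lowest level at which $u^1_s\ne u^2_s$ for some $s$. By (3.3),
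$n_s^1=n_s^2$ at this level. So (2.3) gives
$$
y^1(m+\alpha\ell)-y^2(m+\alpha\ell)=K^{\ell-1}v,\qquad\ell\ge1,
$$
with some $v\ne0$, and all these functions vanish in $\widetilde\omega$. As in
\cite{Y}, we let $\ell\to\infty$ after normalization. Then the lowest nonzero
eigencomponent of $v$ vanishes in $\widetilde\omega$, which contradicts the elliptic
unique continuation. Hence $u^1_s=u^2_s$ for all $s$.

If $k$ is the least index with $c_k^1\ne c_k^2$, then the series of $q^1-q^2$ begins
with the nonzero coefficient $k(c_k^1-c_k^2)u_{1+\alpha}^{k-1}$. This contradicts
(3.3). By the analyticity in $\sigma$, we conclude $N_1=N_2$.

\smallskip\noindent{\bf Sixth Step: from $t=\infty$ to the past.}

We now know that $w=u_1-u_2$ is rapidly decreasing in $E$. We have $w=J^\alpha v$,
where
$$
v=-Aw+F_1-F_2+n(u_1)-n(u_2)
$$
is bounded and rapidly decreasing in $H^{-1}(M)$. Let $\|\cdot\|$ denote the norm of
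$L^2(M)$. Since $A\ge1$ and $u_i\to0$, there is $T\ge1$ such that
$$
\langle v,w\rangle\le-\tfrac12\|w\|^2\quad\mbox{for }t>T . \eqno{(3.4)}
$$
Let $\widetilde w(z)=\int_0^\infty t^{z-1}w\,dt$, and define $\widetilde v$ in the same
way. For $0<\mathrm{Re}\,z<1-\alpha$, Fubini's theorem gives
$$
\widetilde v(z+\alpha)=\Lambda(z)\widetilde w(z),\qquad
\Lambda(z)=\frac{\Gamma(1-z)}{\Gamma(1-\alpha-z)} . \eqno{(3.5)}
$$
Both transforms are holomorphic for $\mathrm{Re}\,z>0$, so (3.5) extends to that
half-plane. As $\Lambda$ has poles at the positive integers, all the moments
$\int_0^\infty t^jw\,dt$, $j\ge0$, vanish.

On the line $z=j+\frac12+i\tau$, $j\ge1$, we have
$$
\Lambda(z)=\frac{\Gamma(z+\alpha)}{\Gamma(z)}
(\cos\pi\alpha-i\sin\pi\alpha\tanh\pi\tau).
$$
For $|\tau|\ge Cj$ with $C$ large, its argument is close to $\mp\pi\alpha/2$, so that
$\mathrm{Re}\,\Lambda\ge0$. For the other $\tau$ we have $|\Lambda|\le C'j^\alpha$.
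Plancherel's formula therefore gives
$$
\int_0^\infty t^{2j+\alpha}\langle v,w\rangle dt
=\frac1{2\pi}\int_\R\mathrm{Re}\,\Lambda(z)\,\|\widetilde w(z)\|^2d\tau
\ge-C'j^\alpha\int_0^\infty t^{2j}\|w\|^2dt .
$$
Together with (3.4), this yields
$$
\int_0^\infty t^{2j+\alpha}\|w\|^2dt\le
Cj^\alpha\int_0^\infty t^{2j}\|w\|^2dt+CT^{2j+\alpha}.
$$
The part of the right-hand integral over $t\ge C''j$ is absorbed on the left if $C''$
is large. So the left-hand side is at most $(Cj)^{2j+\alpha}$, and the
Cauchy--Schwarz inequality gives $\int_0^\infty t^j\|w\|dt\le C^{j+1}j!$. Hence the
Laplace transform of $w$ is holomorphic near $0$. All its derivatives vanish there, so
$w=0$. The equation now gives $F_1=F_2$, which completes the proof of (1.7).

In case (i) both coverings are isometries. In case (ii) the local maps
$\pi_2\circ\pi_1^{-1}$ are rigid motions of $\R^d$. They are locally constant on
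$M^\circ$ and equal to the identity on $\widetilde\omega$, so $\pi_1=\pi_2$.
$\blacksquare$

\section{Proofs of Corollary 1 and Proposition 1}

\noindent{\bf Proof of Corollary 1.}
It suffices to show that the solution of any system is real analytic in $t>t_0$ with
values in $E$. By (2.2), the function
$$
H(\tau)=\int_0^{t_0}G(t_0+\tau-t)\,(F+n(u))(t)\,dt
$$
is bounded and holomorphic for $|\arg\tau|<\pi/4$. For real $\la$ near $1$, the
function $v_\la(\tau)=u(t_0+\la\tau)$ solves
$$
v_\la(\tau)=H(\la\tau)+\int_0^\tau\la G(\la(\tau-t))\,n(v_\la(t))\,dt .
$$
In the space of bounded continuous functions from $(0,T]$ to $E$, this equation is
holomorphic in $(\la,v)$ near $(1,v_1)$. Its linearization in $v$ is the identity
minus a Volterra operator, and so it is invertible. By the implicit function theorem,
$v_\la(T)=u(t_0+\la T)$ is analytic in $\la$ near $1$, for every $T>0$. Thus
$u_1=u_2$ in $\omega\times(t_0,\infty)$, and Theorem 1 applies. $\blacksquare$

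\medskip\noindent{\bf Proof of Proposition 1.}
Let $k$ be the least index with $c_k\not\equiv0$.

(i) The leading coefficient $kc_ku_{1+\alpha}^{k-1}$ of $q$ is not identically zero and
vanishes at the end points. So its derivative is nonzero at some interior point.

(iii) Here $\xi q=n''(u)\,\xi u$ at $x_0$, and $n''(u(x_0,t))$ is asymptotic to a
nonzero multiple of a power of $t$.

(ii) Fix an interior point $x_0$ with $c_k(x_0)\ne0$. The part of $q$ of level $k-1$ is
$kc_k\mathcal U^{k-1}$, where
$\mathcal U=\sum_\ell u_{1+\alpha\ell}t^{-1-\alpha\ell}$. If $\xi q(x_0,t)$ is rapidly
decreasing, then $(\xi+\beta)\mathcal U=0$ at $x_0$, with
$\beta=\xi c_k/((k-1)c_k)$. By (2.3), $(\xi+\beta)K^\ell f(x_0)=0$ for all $\ell$. Let
$D(F)$ be the determinant of the $1$-jets at $x_0$ of $Kf,\dots,K^{d+1}f$. It follows
that $D(F)\ne0$ implies (1.5).

The map $F\mapsto u$ is real analytic for the norm
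$\sup_t(1+t)^{1+\alpha}\|u(t)\|_E$, also at $F=0$. This follows from (2.1) and the
implicit function theorem. Indeed, $v\mapsto v-G*(qv)$ is inverted on a finite time
interval as a Volterra operator, and afterwards by a Neumann series, since $q\to0$.
Hence $D$ is analytic. As the class (1.3) is convex, it remains to find one source with
$D\ne0$.

A nonzero functional on the $1$-jets at $x_0$ cannot vanish on all but finitely many
eigenspaces of $A$, for it would then be given by a smooth density. So we can choose
successively $d+1$ eigenfunctions with distinct eigenvalues and independent jets, the
first being the positive one. Let $f_0$ be the first plus small nonzero multiples of
the others. Then $Af_0\ge0$ by Hopf's lemma, and the jets of
$Kf_0,\dots,K^{d+1}f_0$ are independent by Vandermonde's formula. Take
$F=\ep Af_0/t_0$ for $0<t<t_0$. Since $Af=\int_0^\infty(F+n(u))dt$, we have
$f=\ep f_0+O(\ep^2)$. Thus $D(F)\ne0$ for small $\ep>0$. $\blacksquare$

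\section{Concluding remarks}

{\bf 5.1.} Boundary data can be used as well. Suppose that $M_1$ and $M_2$ share a
connected neighborhood of a boundary point, in which $g_1=g_2$ and $V_1=V_2$. Replace
(1.6) by the rapid decrease of the difference of the normal derivatives on an open part
$\gamma$ of the common boundary. We then take
$Bw=(\ppp_\nu w^1-\ppp_\nu w^2)|_\gamma$, which is bounded on $E$. Section 2 applies,
with Hopf's lemma in place of the interior positivity. Each eigenfunction which spans
$W$ has two components with the same Cauchy data on $\gamma$, and so they coincide near
$\gamma$. Thus the identity is a matching map there. Section 3 applies, with the unique
continuation from $\gamma$ in the Fifth Step. The conclusions of Theorem 1 and
Corollary 1 follow.

\smallskip
{\bf 5.2.} Three examples show the roles of the assumptions. In the first and the last,
$M\setminus\overline\omega$ is nonempty.

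{\it The nonlinearity is needed, even on an interval.} Let $N=V\sigma$ and
$F=\mu(t)\va(x)$, where $\va>0$ is the first eigenfunction with eigenvalue $\la$. Then
$u=a(t)\va(x)$ with $\pppa a+\la a=\mu$. Change $\va$ to another positive function
$\widetilde\va$ in a compact interior set disjoint from $\omega$. The system with
$\widetilde V=\la+\Delta_g\widetilde\va/\widetilde\va$ and
$\widetilde F=\mu\widetilde\va$ has the same data.

{\it The rank condition cannot be omitted for $d\ge2$.} Let $M=[0,1]\times\Sigma$ with
$\Sigma$ closed, and let $N$ and $F$ be independent of the variable in $\Sigma$. Then
so is $u$, and the data contain no information on the unobserved part of $\Sigma$.

{\it The order must be irrational.} Let $\alpha=a/b$ with $a,b\in\N$. Let $N$ be linear
over an open set $O$ disjoint from $\omega$, and let $F\ge1$ in $O\times(0,t_0)$. For
$\psi\in C_0^\infty(O\times(0,t_0))$, set
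$$
w=\sum_{j=0}^{b-1}\ppp_t^{\alpha j}(-A)^{b-1-j}\psi .
$$
Then $w$ is supported over $O$, and $(\pppa+A)w=\ppp_t^a\psi-(-A)^b\psi$. For small
$\ep$, the function $u+\ep w$ is the solution for another source satisfying (1.3), and
it has the same data. This includes the classical case $\alpha=1$.

\smallskip
{\bf 5.3.} We have used $F\ge0$ to ensure that the first eigenfunction is excited. We
have used $\alpha<1$ for the positivity, the kernel estimates and the Sixth Step. The
linear results quoted in Section 1 allow sources of variable sign, and \cite{J} allows
an unknown initial value. Whether Theorem 1 extends to these cases, or to
$1<\alpha<2$, is left open. We also do not treat sources which still act during the
observation, a problem raised in \cite{Y}.

\end{document}
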